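\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,enumerate}
\usepackage[margin={2.8cm,3.2cm}]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\Hr}{\mathscr{H}_{\mathrm{rad}}}
\newcommand{\DD}{\mathfrak{D}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\f}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\nr}[1]{\lVert #1\rVert}
\newcommand{\ps}[1]{\langle #1\rangle}
\newcommand{\dd}{\,\mathrm{d}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
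\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Klein--Gordon standing waves with delta potentials]
{A direct proof of the stability criterion for Klein--Gordon standing waves with delta potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Nonlinear Klein--Gordon equation, delta potential, orbital stability, Hardy inequality}

\begin{abstract}
We give a short proof of the criterion of Csobo, Genoud, Ohta and Royer for the
stability and instability of standing waves of a one-dimensional nonlinear Klein--Gordon
equation with delta potentials. The proof needs neither a count of negative eigenvalues nor
the abstract theorems of Grillakis, Shatah and Strauss. Stability comes from an explicit
Hardy inequality for perturbations vanishing at the defect. Instability comes from two
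explicit test functions and the intermediate value theorem. In addition, we find that
the wave is orbitally unstable whenever the effective potential is repulsive, regardless
of the slope condition.
\end{abstract}

\maketitle

\section{Introduction}

This note is concerned with the standing waves of the equation
\begin{equation}\label{kg}
u_{tt}-u_{xx}+m^2u+\gamma\delta u+i\alpha\delta u_t=|u|^{p-1}u,
\qquad u:\R\times\R\to\C,
\end{equation}
where $m>0$, $p>1$, $\alpha,\gamma\in\R$, and $\delta$ is the Dirac mass at $x=0$.
Csobo, Genoud, Ohta and Royer \cite{CGOR} showed that their stability is decided by two
signs, that of an effective coupling constant and that of the slope of the charge. Our aim
is to prove this by elementary means.

Without potentials, the slope condition goes back to Shatah \cite{Sh} and to Shatah and
Strauss \cite{SS}, and it was put in abstract form by Grillakis, Shatah and Strauss
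\cite{GSS1,GSS2}. The proof in \cite{CGOR} follows the abstract route. The Hessian of the
Lyapunov functional is reduced to two Schr\"odinger operators, whose kernels and essential
spectra are determined. Their negative eigenvalues are counted by analytic perturbation
theory, as was done for the Schr\"odinger equation in \cite{LFFKS}. Three abstract theorems
then give stability, orbital instability and linear instability. Goloshchapova \cite{Go}
used the same scheme for the Klein--Gordon equation on a star graph. The eigenvalue count
can also be done by extension theory \cite{AG} or by Sturm theory \cite{Ka}, but this
leaves the other steps in place. For a bounded potential in front of $iu_t$, a criterion
for spectral stability was derived in \cite{DKSS} from the theory of quadratic pencils of
\cite{StSt}, again with the eigenvalue count as a hypothesis.

We work in the real Hilbert space $\HH=H^1(\R,\C)\times L^2(\R,\C)$ of pairs
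$U=(u,v)=(u,u_t)$, and $\Hr$ is its subspace of even pairs. The bracket
$\ps{f,g}=\Re\int f\bar g$ also denotes the duality between $H^{-1}$ and $H^1$, so that
$\ps{\delta f,g}=\Re f(0)\bar g(0)$. A norm without index is that of $L^2$ for a function
and that of $\HH$ for a pair. The energy and the charge are
\begin{align*}
E(u,v)&=\tfrac12\big(\nr{u'}^2+m^2\nr{u}^2+\gamma|u(0)|^2+\nr{v}^2\big)
-\tfrac1{p+1}\textstyle\int|u|^{p+1},\\
Q(u,v)&=-\ps{iu,v}-\tfrac\alpha2|u(0)|^2 .
\end{align*}

For $|\omega|<m$ we put
\[
\kappa=\sqrt{m^2-\omega^2},\qquad \beta=\gamma-\alpha\omega,\qquad \nu=\tfrac12(p-1)\kappa,
\]
and we call $\omega$ \emph{admissible} if $|\beta|<2\kappa$. For such $\omega$, let
\begin{equation}\label{profile}
\psi(x)=\Big[\frac{(p+1)\kappa^2}{2}\sech^2(\nu x)\Big]^{\frac1{p-1}},\qquad
\f_\omega(x)=\psi(|x|+\xi),\qquad \tanh(\nu\xi)=-\frac{\beta}{2\kappa}.
\end{equation}
Then $-\psi''+\kappa^2\psi=\psi^p$ and $\psi'/\psi=-\kappa\tanh(\nu x)$. Hence
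$\f=\f_\omega$ satisfies
\begin{equation}\label{stat}
\f'(0^\pm)=\pm\tfrac\beta2\f(0),\qquad -\f''+\kappa^2\f+\beta\delta\f=\f^p,
\end{equation}
and $e^{i\omega t}\Phi_\omega$, with $\Phi_\omega=(\f_\omega,i\omega\f_\omega)$, is a
standing wave. By \eqref{profile}, $\omega\mapsto\Phi_\omega$ is $C^1$ with values in $\HH$.
We write
\[
\sigma=\frac{\mathrm d}{\mathrm d\omega}Q(\Phi_\omega),\qquad
\rho(U)=\inf_{\theta\in\R}\nr{U-e^{i\theta}\Phi_\omega}.
\]

\begin{definition}
The standing wave is \emph{orbitally stable} in $\HH$ (or in $\Hr$) if, for each $\ep>0$,
all data in that space sufficiently close to $\Phi_\omega$ give global solutions with
$\sup_{t\in\R}\rho(U(t))<\ep$. If not, it is \emph{orbitally unstable} in that space.
A \emph{growing mode} is a solution $e^{\lambda t}V$ of the linearized equation
\eqref{lin} with $\lambda>0$ and $V\neq0$.
\end{definition}

A growing mode implies linear instability as defined in \cite{CGOR}, that is, Lyapunov
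instability of the zero solution of the linearized equation.

Our proof has two parts. For stability, we fix the phase and the frequency of a
perturbation by its value at $x=0$, instead of by orthogonality conditions. What remains
vanishes at the origin and does not feel the delta potentials. On such functions the Hessian
is coercive with the explicit constant $\beta^2/4\kappa^2$ (Lemma~\ref{hardy}). For
instability, we eliminate the imaginary part from the eigenvalue problem. This gives a
family of symmetric operators, and a growing mode exists as soon as one explicit quadratic
form takes a negative value. The number of its negative directions is irrelevant, so all the
unstable cases are treated together.

Several ingredients are classical. The identities behind \eqref{ground} and \eqref{picone}
are Jacobi's. The use of $\partial_\omega\Phi_\omega$ is taken from \cite{Sh,GSS1}, and
fixing a symmetry by a point value is in the spirit of the study of kinks in \cite{HPW}.
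Locating a growing mode by following the bottom of the spectrum of a symmetric family is a
known device, see for instance \cite{RT}. The passage from linear to nonlinear instability
is due to Henry \cite[Theorem~5.1.5]{He}; see also \cite{HPW,GO}. We prove all that we need
from these sources. Beyond basic functional analysis, we only quote the standard local
theory of semilinear evolution equations.

The outcome, Theorem~\ref{main}, is summarized in the table below. It contains the table in
the introduction of \cite{CGOR}, whose two columns correspond to the two signs of $\beta$
(Remark~\ref{index}). In the upper right case, only linear instability was obtained there.
The explicit frequency ranges are recovered in Section~\ref{slope.sec}, where we also amend
two statements of \cite{CGOR}. All references to that paper are to its arXiv version.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{|c|c|c|}
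\hline
&\beta<0&\beta>0\\ \hline
\sigma>0&\text{orbitally stable}&\text{growing mode, orbitally unstable}\\ \hline
\sigma<0&\text{growing mode, orbitally unstable in }\Hr
&\text{growing mode, orbitally unstable in }\Hr\\ \hline
\end{array}
\]

\section{Local well-posedness}

We increase the mass in the linear part, so that the linear flow is unitary for all values
of the parameters. Fix $\mu>|\gamma|/2$. Since $|u(0)|^2\leq\nr{u}\nr{u'}$, the form
\[
\nr{(u,v)}_*^2=\nr{u'}^2+\mu^2\nr{u}^2+\gamma|u(0)|^2+\nr{v}^2
\]
defines an equivalent Hilbert norm on $\HH$. We write \eqref{kg} as $U_t=\Ac U+F(U)$, where
\[
\Ac(u,v)=\big(v,\ u''-\mu^2u-\delta(\gamma u+i\alpha v)\big),\qquad
F(u,v)=\big(0,\ (\mu^2-m^2)u+|u|^{p-1}u\big).
\]
The domain of $\Ac$ is
$\DD=\{(u,v)\in H^1\times H^1: u''-\delta(\gamma u+i\alpha v)\in L^2\}$. Thus $u$ is $H^2$
on each half-line and $u'(0^+)-u'(0^-)=\gamma u(0)+i\alpha v(0)$, as in \cite{CGOR}.
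Solutions are understood in the sense of Duhamel's formula. This notion is unchanged when a
bounded linear term is moved from $F$ to $\Ac$, so it does not depend on $\mu$.

\begin{proposition}\label{lwp}
Each $U_0\in\HH$ gives rise to a unique maximal solution, continuous with values in $\HH$,
which depends continuously on $U_0$ on compact time intervals. Its norm tends to infinity
at any finite endpoint of its interval of existence. If $U_0\in\DD$, it is $C^1$ in $\HH$
and stays in $\DD$. The flow commutes with multiplication by $e^{i\theta}$ and preserves
$\Hr$.
\end{proposition}

\begin{proof}
For $U\in\DD$ we have $\ps{\Ac U,U}_*=-\alpha\ps{i\delta v,v}=0$. For $(f,g)\in\HH$, the
equation $U\mp\Ac U=(f,g)$ amounts to $v=\pm(u-f)$ and
\[
-u''+(1+\mu^2)u+(\gamma\pm i\alpha)\delta u=f\pm g\pm i\alpha\delta f,
\]
which is solvable by the Lax--Milgram lemma. The domain is dense, because if $U-\Ac U$ is
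orthogonal to $\DD$, then $\nr{U}_*^2=\ps{U-\Ac U,U}_*=0$. So $\Ac$ is skew-adjoint and
generates a unitary group. As $H^1\subset L^\infty$, the map $F$ is Lipschitz on bounded
subsets of $\HH$. The first three sentences of the proposition hold for any such pair
$(\Ac,F)$ on a Hilbert space \cite[Theorem~4.3.4, Propositions~4.3.7 and~4.3.9]{CH}.
The last one follows from uniqueness.
\end{proof}

\section{Hamiltonian structure and linearization}

Since $z\mapsto|z|^{p+1}$ is $C^2$ on $\C=\R^2$ and $H^1\subset L^\infty$, the energy is of
class $C^2$ on $\HH$. The charge is a bounded quadratic form.

\begin{proposition}\label{cons}
The flow conserves $E$ and $Q$.
\end{proposition}

\begin{proof}
For data in $\DD$ we may differentiate in time, and the equation gives
\[
\frac{\mathrm d}{\mathrm dt}E=-\alpha\ps{i\delta v,v}=0,\qquad
\frac{\mathrm d}{\mathrm dt}Q=-\ps{iu,v_t}-\alpha\ps{\delta v,u}
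=\alpha\ps{i\delta v,iu}-\alpha\ps{\delta v,u}=0 .
\]
The general case follows by density and continuous dependence.
\end{proof}

We now fix an admissible $\omega$ and omit it from the notation. Consider the symmetric
operators from $H^1(\R,\R)$ to $H^{-1}(\R,\R)$ given by
\[
L_-=-\partial_x^2+\kappa^2+\beta\delta-\f^{p-1},\qquad
L_+=L_--(p-1)\f^{p-1},\qquad G=2\omega+\alpha\delta .
\]
Let $\chi=\partial_\omega\f_\omega$. Differentiating \eqref{stat} and
$Q(\Phi)=-\frac12\ps{G\f,\f}$ in $\omega$, we get
\begin{equation}\label{chi}
L_+\chi=G\f,\qquad \sigma=-\nr{\f}^2-\ps{G\f,\chi}.
\end{equation}
The function $r=\f'/\f$ satisfies $|r|\leq\kappa$ and
$r'+r^2=\kappa^2+\beta\delta-\f^{p-1}$. An integration by parts therefore gives
\begin{equation}\label{ground}
\ps{L_-b,b}=\nr{b'-rb}^2,\qquad b\in H^1(\R,\R).
\end{equation}
In particular, $\ker L_-=\R\f$, and $L_-+\lambda^2$ is coercive on $H^1$ for all $\lambda>0$.

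By \eqref{stat}, $\Phi$ is a critical point of the conserved functional
\[
S=E+\omega Q=\tfrac12\big(\nr{u'}^2+\kappa^2\nr{u}^2+\beta|u(0)|^2+\nr{v-i\omega u}^2\big)
-\tfrac1{p+1}\textstyle\int|u|^{p+1}.
\]
We denote its Hessian at $\Phi$ by $q(\cdot,\cdot)$ and write $q(V)=q(V,V)$. For $V=(u,v)$
with $u=a+ib$,
\begin{equation}\label{hess}
q(V)=\ps{L_+a,a}+\ps{L_-b,b}+\nr{v-i\omega u}^2 .
\end{equation}
Let $X=\partial_\omega\Phi_\omega$, whose first component is $\chi$. Differentiating
$E'(\Phi_\omega)+\omega Q'(\Phi_\omega)=0$ in $\omega$ yields
\begin{equation}\label{X}
q(X,\cdot)=-Q'(\Phi),\qquad q(X)=-\sigma .
\end{equation}

If $U$ is a solution, then $V=e^{-i\omega t}U-\Phi$ solves $V_t=\Bc V+N(V)$, where
\[
\Bc=\Ac-i\omega+F'(\Phi),\qquad N(V)=F(\Phi+V)-F(\Phi)-F'(\Phi)V .
\]
Put $\eta=\min(1,p-1)$. The derivative of $z\mapsto|z|^{p-1}z$ is locally
$\eta$-H\"older, so $N(V)=O(\nr{V}^{1+\eta})$ as $V\to0$. Being a bounded perturbation of
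$\Ac$, the operator $\Bc$ generates a group, which solves the linearized equation
\begin{equation}\label{lin}
V_t=\Bc V .
\end{equation}
For $\lambda\in\R$ and real $a,b\in H^1$, put $u=a+ib$ and $V=(u,(\lambda+i\omega)u)$.
Substitution shows that $V\in\DD$ and $\Bc V=\lambda V$ if and only if
\begin{equation}\label{eig}
(L_++\lambda^2)a=\lambda Gb,\qquad (L_-+\lambda^2)b=-\lambda Ga\qquad\text{in }H^{-1}.
\end{equation}
Taking $\lambda=0$ and $(a,b)=(0,\f)$, we see that $\Bc(i\Phi)=0$.

Finally, we remove the phase by making $u(0)$ positive. For $U=(u,v)$ with $u(0)\neq0$, let
\[
\Gamma(U)=\frac{\bar u(0)}{|u(0)|}\,U-\Phi\ \in\ \Sigma:=\{(w,z)\in\HH:\Im w(0)=0\}.
\]
The map $\Gamma$ is phase invariant, smooth near $\Phi$, and zero at $\Phi$. Hence
\begin{equation}\label{gauge}
\rho(U)\leq\nr{\Gamma(U)}\leq C\rho(U)\qquad\text{if $\rho(U)$ is small.}
\end{equation}
Its derivative $\Pi=\Gamma'(\Phi)$ is the projection onto $\Sigma$ along $i\Phi$.

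\section{Stability and instability of standing waves}

Our main result is the following.

\begin{theorem}\label{main}
Let $m>0$, $p>1$, $\alpha,\gamma\in\R$, and let $\omega$ be admissible.
\begin{enumerate}[\rm (i)]
\item If $\beta<0$ and $\sigma>0$, the standing wave is orbitally stable in $\HH$.
\item If $\sigma<0$, it has an even growing mode and is orbitally unstable in $\Hr$,
and therefore in $\HH$.
\item If $\beta>0$, it has an odd growing mode and is orbitally unstable in $\HH$.
\end{enumerate}
\end{theorem}

\subsection{Orbital stability}

The next inequality replaces the spectral analysis.

\begin{lemma}\label{hardy}
Suppose $\beta\leq0$. If $V=(u,v)\in\HH$ and $u(0)=0$, then
\[
q(V)\geq\frac{\beta^2}{4\kappa^2}\big(\nr{u'}^2+\kappa^2\nr{u}^2\big)+\nr{v-i\omega u}^2 .
\]
\end{lemma}

\begin{proof}
The function $w=\psi'$ solves $-w''+\kappa^2w=p\psi^{p-1}w$ and vanishes only at $0$. For
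real $f\in C_c^\infty(\R\setminus\{0\})$, an integration by parts gives
\begin{equation}\label{picone}
\nr{f'}^2+\kappa^2\nr{f}^2-p\int\psi^{p-1}f^2=\Big\lVert f'-\frac{w'}{w}f\Big\rVert^2\geq0 .
\end{equation}
By density, the left-hand side is nonnegative for all real $f\in H^1$ with $f(0)=0$.
Since $\xi\geq0$, we have $\cosh(\nu|x|+\nu\xi)\geq\cosh(\nu x)\cosh(\nu\xi)$, that is,
\[
\f^{p-1}\leq\Big(1-\frac{\beta^2}{4\kappa^2}\Big)\psi^{p-1}.
\]
For these $f$ it follows that
$\ps{L_-f,f}\geq\ps{L_+f,f}\geq\frac{\beta^2}{4\kappa^2}(\nr{f'}^2+\kappa^2\nr{f}^2)$.
Now take $f=\Re u$ and $f=\Im u$ in \eqref{hess}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}~{\rm(i)}]
As $q(X)=-\sigma<0$, Lemma~\ref{hardy} forces $\chi(0)\neq0$. Given $U$ with $\rho(U)$
small, we can thus write
\[
V:=\Gamma(U)=Z+sX,
\]
where $s\in\R$, $|s|\leq C\nr{V}$, and the first component of $Z$ vanishes at $0$.
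Expanding $q(Z)=q(V-sX)$ with \eqref{X} gives
\[
q(V)+2s\,Q'(\Phi)V=q(Z)+\sigma s^2 .
\]
By Lemma~\ref{hardy}, the right-hand side is at least $c\nr{V}^2$ for some $c>0$. On the
other hand, phase invariance and Taylor's formula give
\[
S(U)-S(\Phi)=\tfrac12q(V)+o(\nr{V}^2),\qquad Q(U)-Q(\Phi)=Q'(\Phi)V+O(\nr{V}^2).
\]
Hence $S(U)-S(\Phi)+s(Q(U)-Q(\Phi))\geq\frac c4\nr{V}^2$ for small $V$. By \eqref{gauge},
there is $\rho_0>0$ such that
\[
\rho(U)^2\leq C\big(|S(U)-S(\Phi)|+|Q(U)-Q(\Phi)|\big)\qquad\text{whenever }\rho(U)\leq\rho_0 .
\]
The right-hand side is constant along a solution, and it tends to $0$ as $U(0)\to\Phi$.
Given $0<\ep<\rho_0$, the continuous function $\rho(U(t))$ therefore stays below $\ep/2$ if
$U(0)$ is close enough to $\Phi$. The solution is then bounded, hence global.
\end{proof}

\subsection{Growing modes}

On $H^1(\R,\R)$, consider the quadratic form
\[
h(a)=\ps{L_+a,a}+\frac{\ps{G\f,a}^2}{\nr{\f}^2}.
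\]

\begin{lemma}\label{test}
If $\sigma<0$, then $h$ is negative at an even function. If $\beta>0$, then $h$ is negative
at an odd function.
\end{lemma}

\begin{proof}
Suppose $\sigma<0$. Let $g=\ps{G\f,\f}$, $s=g/\sigma$ and $a=\f+s\chi$. By \eqref{chi},
\[
\ps{G\f,a}=-s\nr{\f}^2,\qquad
\ps{L_+a,a}=\ps{L_+\f,\f}+2sg-s^2(\sigma+\nr{\f}^2).
\]
As $L_+\f=-(p-1)\f^p$, we obtain $h(a)=-(p-1)\int\f^{p+1}+g^2/\sigma<0$.

Suppose $\beta>0$, and let $a=\f'-\frac\beta2\sgn(x)\f$. By \eqref{stat}, $a(0^\pm)=0$, so
$a$ is an odd function in $H^1$, and $\ps{G\f,a}=0$. On $(0,\infty)$ we have
$-a''+\kappa^2a-p\f^{p-1}a=\frac\beta2(p-1)\f^p$. Therefore
\[
h(a)=\beta(p-1)\int_0^\infty\f^p\Big(\f'-\frac\beta2\f\Big)\dd x
=-\beta(p-1)\Big(\frac{\f(0)^{p+1}}{p+1}+\frac\beta2\int_0^\infty\f^{p+1}\dd x\Big)<0.
\qedhere
\]
\end{proof}

\begin{proposition}\label{mode}
Let $Y$ be the space of even functions, or that of odd functions, in $H^1(\R,\R)$. If $h$
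takes a negative value on $Y$, then \eqref{eig} has a solution with $\lambda>0$,
$a,b\in Y$ and $a\neq0$.
\end{proposition}

\begin{proof}
For $\lambda>0$, the inverse $R_\lambda=(L_-+\lambda^2)^{-1}:H^{-1}\to H^1$ exists and is
positive, by \eqref{ground}. With $b=-\lambda R_\lambda Ga$, the system \eqref{eig} becomes
\[
T_\lambda a=0,\qquad\text{where}\quad T_\lambda=L_++\lambda^2+\lambda^2GR_\lambda G .
\]
The operators $T_\lambda:H^1\to H^{-1}$ are symmetric and norm continuous in $\lambda$. Like
$R_\lambda$ and $G$, they preserve parity. The function
\[
e(\lambda)=\inf\{\ps{T_\lambda a,a}:a\in Y,\ \nr{a}_{H^1}=1\}
\]
is thus continuous. It is positive for large $\lambda$, since $T_\lambda\geq L_++\lambda^2$.

We claim that $\ps{T_\lambda a,a}\to h(a)$ as $\lambda\to0$, for each fixed $a$. The
function $c_\lambda=\lambda^2R_\lambda Ga$ solves
\[
\lambda^{-2}L_-c_\lambda+c_\lambda=Ga .
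\]
Testing with $c_\lambda$ and using the coercivity of $L_-+1$, we see that $c_\lambda$ is
bounded in $H^1$ for $\lambda\leq1$. So $L_-c_\lambda\to0$, and every weak limit of
$c_\lambda$ is a multiple of $\f$. Testing with $\f$ gives $\ps{c_\lambda,\f}=\ps{Ga,\f}$.
Hence $c_\lambda\rightharpoonup\ps{Ga,\f}\f/\nr{\f}^2$ in $H^1$, and the claim follows from
$\ps{T_\lambda a,a}=\ps{L_+a,a}+\lambda^2\nr{a}^2+\ps{Ga,c_\lambda}$.

Consequently $e$ is negative near $0$, and we can choose $\lambda>0$ with $e(\lambda)=0$.
Write $\ps{T_\lambda a,a}=P(a)+K(a)$ with
\[
K(a)=\beta a(0)^2-p\int\f^{p-1}a^2 .
\]
Then $K$ is weakly sequentially continuous on $H^1$, and $P$ is the square of an equivalent
Hilbert norm. Take a minimizing sequence $a_n\rightharpoonup a$ for $e(\lambda)$. We have
$K(a)=-\lim P(a_n)<0$, so $a\neq0$, and $P(a)+K(a)\leq0$ by lower semicontinuity. Since
$T_\lambda\geq0$ on $Y$, it follows that $\ps{T_\lambda a,y}=0$ for all $y\in Y$. By parity,
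$T_\lambda a=0$.
\end{proof}

\subsection{Orbital instability}

The following lemma is Henry's \cite[Theorem~5.1.5]{He}. We include a proof.

\begin{lemma}\label{henry}
Let $M$ be a bounded operator on a real Banach space, with $R=\lim\nr{M^n}^{1/n}>1$. Let
$\Tc$ be a map defined near $0$ such that $\nr{\Tc(y)-My}\leq C\nr{y}^{1+\eta}$, where
$\eta>0$. For every small $\ep>0$, there are arbitrarily small $y_0$ whose iterates
$y_n=\Tc^n(y_0)$ are defined up to an index $J$ with $\ep/4\leq\nr{y_J}\leq2\ep$.
\end{lemma}

\begin{proof}
Choose $1<R_-<R<R_+<R_-^{1+\eta}$. Then $\nr{M^n}\leq CR_+^n$, while
$\nr{M^n}R_-^{-n}\to\infty$. The latter sequence exceeds all its previous values infinitely
often, so there are arbitrarily large $J$ such that
\[
\nr{M^n}\leq R_-^{n-J}\nr{M^J},\qquad 0\leq n\leq J .
\]
Pick $y_0$ with $\nr{y_0}=\ep/\nr{M^J}$ and $\nr{M^Jy_0}\geq\ep/2$. With
$\ep_n=\ep R_-^{n-J}$, we have $\nr{M^ny_0}\leq\ep_n$ for $n\leq J$. If $n\leq J$ and
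$\nr{y_k}\leq2\ep_k$ for all $k<n$, then
\[
\nr{y_n-M^ny_0}=\Big\lVert\sum_{k<n}M^{n-1-k}\big(\Tc(y_k)-My_k\big)\Big\rVert
\leq C\sum_{k<n}R_+^{n-1-k}\ep_k^{1+\eta}\leq C'\ep_n^{1+\eta},
\]
where $C'$ is independent of $n$, $J$ and $\ep$ because $R_+<R_-^{1+\eta}$. For small $\ep$
the last term is at most $\ep_n/4$. By induction, this bound holds up to $n=J$, which gives
$\ep/4\leq\nr{y_J}\leq2\ep$. Finally, $y_0\to0$ as $J\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}~{\rm(ii)} and {\rm(iii)}]
Lemma~\ref{test} and Proposition~\ref{mode} provide a growing mode $e^{\lambda t}W$ of the
stated parity. As $a\neq0$, the vector $W$ is not a real multiple of $i\Phi$, so
$\Pi W\neq0$. Let $\Sigma_0=\Sigma\cap\Hr$ in case (ii) and $\Sigma_0=\Sigma$ in case (iii).

For small $V_0\in\Sigma_0$, let $U$ be the solution with data $\Phi+V_0$, and put
$V=e^{-i\omega t}U-\Phi$. From
\[
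V(t)=e^{t\Bc}V_0+\int_0^te^{(t-s)\Bc}N(V(s))\dd s
\]
and Gronwall's lemma, $V$ exists on $[0,1]$ with $\nr{V(t)}\leq C\nr{V_0}$, and
$V(1)=e^{\Bc}V_0+O(\nr{V_0}^{1+\eta})$. Thus
\[
\Tc(V_0):=\Gamma(U(1))=\Gamma(\Phi+V(1))=\Pi e^{\Bc}V_0+O(\nr{V_0}^{1+\eta}),
\]
and both $\Tc$ and $M=\Pi e^{\Bc}|_{\Sigma_0}$ take values in $\Sigma_0$. Since $e^{\Bc}$
fixes $i\Phi$, we have $M\Pi W=\Pi e^{\Bc}W=e^\lambda\Pi W$. So Lemma~\ref{henry} applies.
By phase invariance, $\Tc^n(V_0)=\Gamma(U(n))$ as long as the iterates are defined. In view
of \eqref{gauge}, there are arbitrarily small $V_0\in\Sigma_0$ for which
$\rho(U(J))\geq\ep/(4C)$ at some time $J$, with $\ep>0$ fixed.
\end{proof}

\begin{remark}\label{index}
The criterion in \cite{CGOR} is phrased in terms of the Morse index $n_\omega$ of $q$, under
the assumption that the kernel of $q$ is $\R i\Phi$. This assumption excludes $\beta=0$,
where $(\psi',i\omega\psi')$ is also in the kernel. We did not need $n_\omega$, but it is
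easy to recover. By \eqref{ground} and \eqref{hess}, it equals the index of $L_+$, and
$\ps{L_+\f,\f}<0$. For $\beta\leq0$, Lemma~\ref{hardy} then gives $n_\omega=1$. For
$\beta>0$, the odd function in Lemma~\ref{test} is a second negative direction,
$L_+$-orthogonal to $\f$. In that case $\f'$ vanishes only at $\pm\xi$. If
$f\in C_c^\infty(\R)$ vanishes near these two points, the computation \eqref{picone} on each
half-line, with $w=\f'$, gives
\[
\ps{L_+f,f}=\int_{x\neq0}\Big(f'-\frac{\f''}{\f'}f\Big)^2\dd x
+\frac{(p-1)(4\kappa^2-\beta^2)}{2\beta}f(0)^2\geq0 .
\]
By density, $L_+\geq0$ on $\{f\in H^1:f(\xi)=f(-\xi)=0\}$. Hence $n_\omega=2$, and the index
in $\Hr$ is $1$.
\end{remark}

\subsection{The sign of the slope}\label{slope.sec}

It remains to express Theorem~\ref{main} in terms of the parameters. These computations are
essentially those of \cite[Section~4.2]{CGOR}. Below, ``unstable'' means that there is a
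growing mode and that the wave is orbitally unstable, and ``stable'' means orbitally stable.

For $p=3$, formula \eqref{profile} gives $\nr{\f}^2=4\kappa+2\beta$ and
$\f(0)^2=2\kappa^2-\beta^2/2$. Differentiating
$Q(\Phi)=-\omega\nr{\f}^2-\frac\alpha2\f(0)^2$, we find
\begin{equation}\label{slope3}
\sigma=4\Big(\frac{2\omega^2-m^2}{\kappa}+k\omega\Big)-\frac{4+\alpha^2}{2}\,\gamma,
\qquad k=\frac{\alpha^3+12\alpha}{8}.
\end{equation}
The next result contains \cite[Theorems~4.11 and~4.13]{CGOR}; see
Remark~\ref{amend} for a misprint in the former.

\begin{corollary}\label{cubic}
Let $p=3$ and let $\omega$ be admissible. The wave is unstable whenever
$\gamma>\alpha\omega$. Moreover:
\begin{enumerate}[\rm (i)]
\item Put $\tilde\gamma=\frac{8}{4+\alpha^2}\big(\frac{2\omega^2-m^2}{\kappa}+k\omega\big)$.
The wave is stable if $\gamma<\min(\alpha\omega,\tilde\gamma)$, and unstable in $\Hr$ if
$\gamma>\tilde\gamma$.
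\item Suppose $\alpha=0$, and put
$\tilde\omega=\big(\frac1{32}(16m^2-\gamma^2+\gamma\sqrt{\gamma^2+32m^2})\big)^{1/2}$.
The wave is stable if $\gamma<0$ and $|\omega|>\tilde\omega$, and unstable in $\Hr$ if
$|\omega|<\tilde\omega$.
\item Suppose $\gamma=0\neq\alpha$, and put
$\omega^\pm=\frac m{\sqrt2}\big(1\pm|k|/\sqrt{4+k^2}\big)^{1/2}$. The wave is stable if
$\omega\sgn\alpha>\omega^-$, and unstable in $\Hr$ if $-\omega^+<\omega\sgn\alpha<\omega^-$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Theorem~\ref{main}, it suffices to find the sign of $\sigma$. In (i), it is that of
$\tilde\gamma-\gamma$. In (ii), $\sigma=4m^2/\kappa-8\kappa-2\gamma$ is decreasing in
$\kappa$ and vanishes at $\kappa_*=\frac18(\sqrt{\gamma^2+32m^2}-\gamma)$. Here
$\kappa_*<m$ because $|\gamma|<2m$, and $m^2-\kappa_*^2=\tilde\omega^2$.

In (iii), the right-hand side of \eqref{slope3} is negative at $\omega=0$ and tends to
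$+\infty$ as $|\omega|\to m$. Its zeros satisfy
$(4+k^2)\,\omega^2(m^2-\omega^2)=m^4$, that is, $|\omega|=\omega^\pm$, and at a zero
$2\omega^2-m^2$ and $k\omega$ have opposite signs. So they are given by
$\omega\sgn\alpha=\omega^-$ and $\omega\sgn\alpha=-\omega^+$.
\end{proof}

We turn to general $p$. By \eqref{profile}, for some constant $c_p>0$,
\[
Q(\Phi)=-c_p\,\omega\,\kappa^{\frac{5-p}{p-1}}\int_{\nu\xi}^\infty\sech^{\frac4{p-1}}y\dd y
-\frac\alpha2\Big(\frac{p+1}8(4\kappa^2-\beta^2)\Big)^{\frac2{p-1}} .
\]
Put $\omega_p=\frac m2\sqrt{p-1}$. The derivatives in $\omega$ of
$\omega\kappa^{\frac{5-p}{p-1}}$, of $\nu\xi$ and of $4\kappa^2-\beta^2$ are positive
multiples of $\omega_p^2-\omega^2$, of $\alpha m^2-\gamma\omega$ and of
$\alpha\gamma-(4+\alpha^2)\omega$, respectively. Therefore
\begin{equation}\label{slopep}
\sigma=c_1(\omega^2-\omega_p^2)+c_2\,\omega(\alpha m^2-\gamma\omega)
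+c_3\,\alpha\big((4+\alpha^2)\omega-\alpha\gamma\big),
\end{equation}
where $c_1,c_2,c_3>0$ depend on $\omega$ and the parameters.

\begin{corollary}\label{general}
Let $p>1$ and let $\omega$ be admissible.
\begin{enumerate}[\rm (i)]
\item Suppose $\alpha,\gamma>0$. If $-\omega_p<\omega<0$, the wave is unstable in $\Hr$. If
$\max\big(\omega_p,\frac{\alpha\gamma}{4+\alpha^2}\big)<\omega<\frac{\alpha m^2}\gamma$, it
is stable when $\omega>\gamma/\alpha$ and unstable when $\omega<\gamma/\alpha$.
\item Suppose $\alpha,\gamma<0$. If
$\frac{\alpha\gamma}{4+\alpha^2}<\omega<\min\big(\omega_p,\frac{\alpha m^2}\gamma\big)$, the
wave is unstable in $\Hr$.
\end{enumerate}
\end{corollary}

\begin{proof}
The three terms in \eqref{slopep} are all negative in the first range of (i) and in (ii),
and all positive in the second range of (i). Apply Theorem~\ref{main}.
\end{proof}

\begin{remark}\label{amend}
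In \cite[Theorem~4.11~(ii)]{CGOR}, the sign $\mp$ in the definition of $\omega_\alpha^\pm$
should be $\pm$, as in Corollary~\ref{cubic}~(iii). The intervals listed there are then
correct.

Corollary~\ref{general} gives the two instability statements of
\cite[Theorem~4.16]{CGOR}, where $m=1$ and $p<5$. Under the hypotheses made there, the two
ranges do contain admissible frequencies, namely small negative $\omega$ and
$\omega=\gamma/\alpha$, respectively. The two stability statements of that theorem cannot be
kept as printed. For $\alpha,\gamma>0$, the condition $\omega>\gamma/\alpha$ is missing.
Indeed, the values $m=\alpha=1$, $\gamma=5/4$, $p=2$, $\omega=3/5$ satisfy the printed
hypotheses, but $\beta=13/20>0$, so the wave is unstable. For $\alpha,\gamma<0$, the proposed
interval $(\frac{\alpha m^2}\gamma,\frac{\alpha\gamma}{4+\alpha^2})$ is nonempty only if
$\gamma^2>(4+\alpha^2)m^2$. No frequency is then admissible, since admissibility implies
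$|\gamma|<2\kappa+|\alpha\omega|\leq m\sqrt{4+\alpha^2}$. These points concern only the
explicit ranges, not the criterion itself.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AG} J.~Angulo Pava and N.~Goloshchapova, \emph{Extension theory approach in the
stability of the standing waves for the NLS equation with point interactions on a star
graph}, Adv. Differential Equations \textbf{23} (2018), 793--846.

\bibitem{CH} T.~Cazenave and A.~Haraux, \emph{An Introduction to Semilinear Evolution
Equations}, Oxford University Press, 1998.

\bibitem{CGOR} E.~Csobo, F.~Genoud, M.~Ohta and J.~Royer, \emph{Stability of standing waves
for a nonlinear Klein--Gordon equation with delta potentials}, J. Differential Equations
\textbf{268} (2019), 353--388; arXiv:1810.04874.

\bibitem{DKSS} A.~Demirkaya, P.~G. Kevrekidis, M.~Stanislavova and A.~Stefanov,
\emph{Spectral stability analysis for standing waves of a perturbed Klein--Gordon equation},
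arXiv:1409.7095.

\bibitem{GO} V.~Georgiev and M.~Ohta, \emph{Nonlinear instability of linearly unstable
standing waves for nonlinear Schr\"odinger equations}, J. Math. Soc. Japan \textbf{64}
(2012), 533--548.

\bibitem{Go} N.~Goloshchapova, \emph{A nonlinear Klein--Gordon equation on a star graph},
arXiv:1912.00884.

\bibitem{GSS1} M.~Grillakis, J.~Shatah and W.~Strauss, \emph{Stability theory of solitary
waves in the presence of symmetry, I}, J. Funct. Anal. \textbf{74} (1987), 160--197.

\bibitem{GSS2} M.~Grillakis, J.~Shatah and W.~Strauss, \emph{Stability theory of solitary
waves in the presence of symmetry, II}, J. Funct. Anal. \textbf{94} (1990), 308--348.

\bibitem{He} D.~Henry, \emph{Geometric Theory of Semilinear Parabolic Equations}, Lecture
Notes in Mathematics 840, Springer, 1981.

\bibitem{HPW} D.~B. Henry, J.~F. Perez and W.~F. Wreszinski, \emph{Stability theory for
solitary-wave solutions of scalar field equations}, Comm. Math. Phys. \textbf{85} (1982),
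351--361.

\bibitem{Ka} A.~Kairzhan, \emph{Orbital instability of standing waves for NLS equation on
star graphs}, Proc. Amer. Math. Soc. \textbf{147} (2019), 2911--2924.

\bibitem{LFFKS} S.~Le~Coz, R.~Fukuizumi, G.~Fibich, B.~Ksherim and Y.~Sivan,
\emph{Instability of bound states of a nonlinear Schr\"odinger equation with a Dirac
potential}, Phys. D \textbf{237} (2008), 1103--1128.

\bibitem{RT} F.~Rousset and N.~Tzvetkov, \emph{A simple criterion of transverse linear
instability for solitary waves}, Math. Res. Lett. \textbf{17} (2010), 157--169.

\bibitem{Sh} J.~Shatah, \emph{Stable standing waves of nonlinear Klein--Gordon equations},
Comm. Math. Phys. \textbf{91} (1983), 313--327.

\bibitem{SS} J.~Shatah and W.~Strauss, \emph{Instability of nonlinear bound states}, Comm.
Math. Phys. \textbf{100} (1985), 173--190.

\bibitem{StSt} M.~Stanislavova and A.~Stefanov, \emph{Spectral stability analysis for special
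solutions of second order in time PDEs: the higher dimensional case}, Phys. D \textbf{262}
(2013), 1--13.

\end{thebibliography}

\end{document}
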